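\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\newcommand{\ep}{\varepsilon}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Zeroes of power series and binary correlations]{Zeroes of power series and binary correlations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benatar, Borichev and Sodin proved that the zeroes of $\sum\xi(n)a(n)z^n$ are equidistributed on local scales when the sequence $a$ is smooth and the multipliers $\xi$ have binary correlations and no spectral gaps. We give a short proof of this theorem under weaker assumptions. It uses Cauchy's formula, on a separate circle for each coefficient, and the monotonicity of the resulting weights. The same identity handles all six of their examples, and improves the scale for random multiplicative functions and for the square-free integers.
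\end{abstract}

\maketitle

\section{Introduction and main results}

This note concerns the following question: {\em which properties of the multipliers $\xi\colon\bZ_+\to\bC$ force the zeroes of the entire function}
\[
F_\xi(z)=\sum_{n\ge0}\xi(n)a(n)z^n
\]
{\em to be evenly spread?} Independent random multipliers were studied by Littlewood and Offord~\cite{LO}. For $a(n)=1/n!$, Borichev, Nishry and Sodin~\cite{BNS}, and then Benatar, Borichev and Sodin~\cite{Pits}, traced the angular equidistribution of zeroes to the binary correlations of $\xi$.

The closest work is~\cite{BBS}, where Benatar, Borichev and Sodin passed to local scales and to general smooth sequences $a$. Their main result is a criterion in terms of binary correlations. It comes in two forms, Theorems~3 and~7 in the numbering of the arXiv version. To prove it, they approximate $F_\xi$ by an exponential sum with Gaussian weights, average the square of that sum over the radius and the argument, and study the resulting kernel in a series of lemmas. We prove both forms with none of these steps.

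\subsection{Smooth sequences and the reference measure}
The setting is that of~\cite{BBS}. Let $\varphi\in C^2[0,\infty)$ be increasing and concave, with $\varphi(0)=0$, $\varphi(\infty)=\infty$ and $\varphi'(\infty)=0$. Put
\[
a(n)=\exp\Bigl[-\int_0^n\varphi\Bigr],\qquad
\mu(R)=\max_{t\ge0}\,\exp\Bigl[t\log R-\int_0^t\varphi\Bigr].
\]
For $R>1$, the first two derivatives of $\log\mu$ with respect to $\log R$ are
\[
\nu=\nu(R)=\varphi^{-1}(\log R),\qquad \sigma=\sigma(R)=1/\varphi'(\nu).
\]
Note that $\sigma$ is non-decreasing and tends to $\infty$. The reference measure is $\gamma=(2\pi)^{-1}\Delta\log\mu(|z|)$. It vanishes on the unit disk and has density $\sigma(|z|)/(2\pi|z|^2)$ outside it.

\subsection{Equidistribution and admissible gauges}
A {\em radial gauge} is a positive radial $C^1$-function $\rho$ on $\bC$ with $\rho'(R)\to0$ as $R\to\infty$. We always write $\rho(R)=R\beta$, so that $\beta=\beta(R)\to0$. Let $X_{+\tau}$ be the open $\tau$-neighbourhood of a set $X$ in the metric $|{\rm d}z|/\rho(z)$, and let $n_F$ be the counting measure of the zeroes of $F$.

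\begin{definition}[\cite{BBS}]
The zeroes of $F$ are $(\gamma,\rho)$-equidistributed if there are $C$ and $\tau$ such that
\[
|n_F(K)-\gamma(K)|\le C\gamma\bigl((\partial K)_{+\tau}\bigr)\quad\text{for all compact }K\subset\bC.
\]
\end{definition}

We need only the following regularity.

\begin{definition}
A radial gauge $\rho$ is admissible if, for large $R$,
\begin{equation}\label{adm}
\sigma\beta^2\ge\log\sigma,\qquad \sigma(R+\rho(R))\lesssim\sigma(R).
\end{equation}
\end{definition}

Using $\rho'\to0$ and iterating the second inequality, we get, for each fixed $T$ and large $R$,
\begin{equation}\label{slow}
\rho(R')\sim\rho(R),\quad\sigma(R')\simeq\sigma(R)\qquad\text{for }|R'-R|\le T\rho(R).
\end{equation}
Hence we are free to multiply $\rho$ by a constant $A\ge1$: this preserves admissibility and does not change the notion of equidistribution.

\subsection{Main results}
Fix a non-negative function $g\in C_0^\infty(-\frac12,\frac12)$ with $\int g=1$ and $g=1$ on $[-\frac14,\frac14]$. Set
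\[
S(h)=\max_I\Bigl|\sum_{s\in I}\xi(s)\bar\xi(s+h)\Bigr|,
\]
where $I$ runs over the subintervals of $[\nu-\beta\sigma,\nu+\beta\sigma]$.

\begin{theorem}\label{main}
Let $\xi$ be bounded and let $\rho$ be admissible. Each of the following two conditions implies that the zeroes of $F_\xi$ are $(\gamma,\rho)$-equidistributed.

\smallskip\noindent{\rm(A)} There are $c_0,p>0$ such that, for large $R$,
\[
\sum_{\nu\le n\le\nu+\beta\sigma/2}|\xi(n)|^2\ge c_0\beta\sigma,\qquad
\sum_{h\ge1}(1+\beta h)^{-p}S(h)\le c_1\beta\sigma,
\]
where $c_1=c_1(c_0,p)>0$ is sufficiently small.

\smallskip\noindent{\rm(B)} There is a finite positive measure $\chi$ on $\bR/\bZ$ such that
\begin{equation}\label{corr}
\Bigl|\frac1X\sum_{0\le s<X}\xi(s)\bar\xi(s+h)-\widehat\chi(h)\Bigr|\lesssim\ep_1(X;h),\qquad0\le h\le H(X),
\end{equation}
with $\ep_1$ decreasing and $H$ increasing in $X$, and $\chi(I)\gtrsim\ep_2(\beta)$ for all intervals $I\subset[-\frac12,\frac12]$ of length $\beta/2$. Furthermore, for some $N=N(R)\le\min\{\sqrt\sigma,H(\nu/2)\}$,
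\begin{equation}\label{B}
\frac1{\sigma\beta^3}+\frac\nu{\beta\sigma}\sum_{0\le h\le N}\ep_1(\nu/2;h)+\sum_{h>N}|\widehat g(\beta h)|
=o\Bigl(\frac{\ep_2(\beta)}\beta\Bigr),\quad R\to\infty.
\end{equation}
\end{theorem}

\subsubsection{Comparison with the original statements}
In~\cite{BBS} it is assumed that $|\varphi''|\le(\varphi')^2\Delta(1/\varphi')$, where $\Delta$ is a non-decreasing function with $\Delta(2s)\simeq\Delta(s)$, and that $\beta\Delta(\sigma)$ is small. The first assumption reads ${\rm d}\log\sigma/{\rm d}\log R\le\Delta(\sigma)$. So $\sigma$ cannot double on $[R,R+\rho(R)]$, which is the second part of~\eqref{adm}. The first part is clear for the explicit functions $\beta$ of $\sigma$ used there, and these also satisfy $R\beta'=O(\beta\Delta(\sigma))=o(1)$. In their Theorem~7, the first part follows from the hypothesis $\beta^{-q}\le\sqrt\sigma$ with $q>1$. Thus their gauges are admissible.

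Their Theorem~3 assumes (A) with $S(h)$ replaced by a quantity that is at least $\frac12S(h)$. Their Theorem~7 makes the same assumptions on $\chi$ as (B) and takes $N=\beta^{-q}$. It requires that $\sigma^{-1}\beta^{-1-2q}$ and the last two terms on the left of~\eqref{B} be small multiples of $\ep_2(\beta)$. This gives~\eqref{B} with a factor $\beta$ to spare. So Theorem~\ref{main} contains both results. The additional hypothesis of their Theorem~7, which links $\Delta$ and $\ep_2$, is not needed.

\subsubsection{The six examples}
Let $(X_p)$ be symmetric unimodular IID random variables indexed by the primes. A {\em random multiplicative sequence} is either $\xi(n)=\prod_{p^k\|n}X_p^k$, or this sequence multiplied by the indicator of the square-free integers. The {\em Golay--Rudin--Shapiro} and {\em Thue--Morse} sequences equal $(-1)^k$, where $k$ counts, respectively, the (possibly overlapping) blocks $11$ and the digits $1$ in the binary expansion of $n$.

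\begin{theorem}\label{ex}
In each case below, the zeroes of $F_\xi$ are $(\gamma,\rho)$-equidistributed (almost surely, if $\xi$ is random), provided that $\rho=R\beta$ is admissible.
\begin{itemize}
\item[(i)] $\xi$ is a non-degenerate IID sequence with a finite moment of some positive order, $\sigma\gtrsim\nu^c$ for some $c>0$, and $\beta=\sqrt{\sigma^{-1}\log\sigma}$.
\item[(ii)] $\xi$ is random multiplicative, $\sigma\gtrsim_\ep\nu^{1-\ep}$ for all $\ep>0$, and $\beta=\sigma^{-c}$ with $0<c<\frac12$.
\item[(iii)] $\xi(n)=e(\alpha n^2)$, where $\|q\alpha\|\gtrsim1/(qf(q))$ for all $q\ge1$. Here either $f(q)=(1+\log q)^b$ and $\beta=\sigma^{-1/2}(\log\sigma)^{(b+1)/2}$ with $b\ge0$, or $f(q)=q^b$ and $\beta=\sigma^{-1/(2+b')}$ with $b'>b>0$.
\item[(iv)] $\xi$ is the Golay--Rudin--Shapiro sequence, and $\beta=\sigma^{-c}$ with $0<c<\frac13$.
\item[(v)] $\xi$ is the indicator of the square-free integers, $\sigma\gtrsim_\ep\nu^{1-\ep}$ for all $\ep>0$, and $\beta=\sigma^{-c}$ with $0<c<\frac15$.
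\item[(vi)] $\xi$ is the Thue--Morse sequence, and $\beta=e^{-c\sqrt{\log\sigma}}$ with a sufficiently small $c>0$.
\end{itemize}
\end{theorem}

These statements contain Theorems~1, 5, 4, 6, 8 and~9 of~\cite{BBS}, in that order. The ranges obtained there are $c<\frac16$ in (ii) and $c<\frac2{21}$ in (v), and (vi) is proved there under an additional decay condition on $\varphi'$.

\subsection*{Notation}
\begin{itemize}
\item $e(t)=e^{2\pi{\rm i}t}$, and $\|t\|$ is the distance from $t$ to $\bZ$.
\item $\widehat G(h)=\int G(\theta)e(-h\theta)\dd\theta$, and similarly for measures.
\item $\xi(n)=0$ for $n<0$.
\item $A\lesssim B$ means $A\le CB$, and $A\simeq B$ means $A\lesssim B\lesssim A$.
\item Unless an argument is shown, $\nu$, $\sigma$ and $\beta$ are evaluated at $R$, which is assumed large.
\end{itemize}

\section{The reader's guide}

The proof of Theorem~\ref{main} occupies Sections~\ref{s:sub}--\ref{s:main}.

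Section~\ref{s:sub} reduces equidistribution to a lower bound for $|F_\xi|/\mu$ on a sufficiently dense set. This reduction is from~\cite[Proposition~1]{BBS}, and a related principle appears in Sj\"ostrand~\cite{Sj}. We prove it by the sub-mean value inequality and Fubini's theorem. Smoothing a potential in order to compare measures is also used by Sodin and Tsirelson~\cite{ST}.

Section~\ref{s:id} contains the new step. For each $n$ we use the circle on which $a(n)z^n$ is the maximal term, as is customary in Wiman--Valiron theory~\cite{Hay}. Integrating $F_\xi$ over a short arc of this circle gives an exact linear expression $Y_n$ in the multipliers. Concavity of $\varphi$ makes its weights monotone in $n$.

In Section~\ref{s:main} we correlate $Y_n$ with $\xi(n)$. The angular test function, the separation of the diagonal and the use of summation by parts go back to~\cite{BNS,Pits,BBS}. Here monotonicity removes the need for any estimate of the variation of the weights.

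Sections~\ref{s:rand} and~\ref{s:det} prove Theorem~\ref{ex}. The only outside results they use are textbook facts about primes and square-free numbers.

\section{A subharmonic lemma}\label{s:sub}

\begin{proposition}\label{sub}
Let $\rho$ be admissible and let $F$ be entire. Suppose there is $C$ such that, for each $z$ with $R=|z|$ large, $|F(z)|\le\sigma^C\mu(R)$ and
\[
|F(w)|\ge\sigma^{-C}\mu(|w|)\quad\text{for some $w$ with }|w-z|\le C\rho(z).
\]
Then the zeroes of $F$ are $(\gamma,\rho)$-equidistributed.
\end{proposition}

\begin{proof}
Let $u(z)=\log|F(z)|-\log\mu(|z|)$, so that $\Delta u=2\pi(n_F-\gamma)$. Let $\lambda$ be the measure with density $\rho^{-2}$. Fix $\ep\in(0,\frac12]$ with $\ep|\nabla\rho|\le\frac12$ on $\bC$, and put $D_z=\{\zeta\colon|\zeta-z|<\ep\rho(z)\}$. Then $\frac12\le\rho/\rho(z)\le\frac32$ on $D_z$. Consequently, $D_z\subset\{z\}_{+1}$, and
\begin{equation}\label{mult}
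\lambda\{z\colon\zeta\in\tfrac12D_z\}\simeq\lambda\{z\colon\zeta\in D_z\}\simeq1,\qquad\zeta\in\bC,
\end{equation}
where $\frac12D_z$ is the concentric disk of half the radius.

\smallskip\noindent{\em A local bound.}
Let $R=|z|$ be large, put $\kappa=\sigma\beta^2\ge\log\sigma$, and let $D\supset D_z$ be the disk with centre $w$ and radius $(C+1)\rho(z)$. By~\eqref{slow}, $u\lesssim\kappa$ on $D$, and the density of $\gamma$ on $D$ is $\simeq\kappa/\rho(z)^2$. Hence $u(\zeta)+C'\kappa|\zeta-w|^2/\rho(z)^2$ is subharmonic in $D$ for a suitable constant $C'$. So the mean of $u$ over $D$ is at least $u(w)-O(\kappa)\ge-O(\kappa)$. Since $|u|=2u^+-u$, we obtain, for some $r_0>1$,
\begin{equation}\label{L1}
\int_{D_z}|u|\dd\lambda\lesssim\kappa\simeq\gamma(D_z),\qquad|z|\ge r_0.
\end{equation}

\smallskip\noindent{\em Cut-off functions.}
Take a smooth $k\ge0$, supported in the open unit disk, with $k(\zeta)=1$ for $|\zeta|\le\frac12$. For a Borel set $X$, put
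\[
N_X(\zeta)=\int_Xk\Bigl(\frac{\zeta-z}{\ep\rho(z)}\Bigr)\dd\lambda(z),\qquad\phi_X=N_X/N_\bC.
\]
By~\eqref{mult}, $N_\bC\simeq1$ and $|\nabla^jN_X|\lesssim\rho^{-j}$ for $j\le2$. Thus $0\le\phi_X\le1$ and $|\Delta\phi_X|\lesssim\rho^{-2}$, uniformly in $X$.

Given a compact set $K$, let $\phi^+$ and $\phi^-$ correspond to $X=K\cup(\partial K)_{+1}$ and $X=K\setminus(\partial K)_{+1}$. If $\zeta\in D_z$ and exactly one of the points $z,\zeta$ lies in $K$, then $z\in(\partial K)_{+1}$. It follows that $\phi^-\le\one_K\le\phi^+$, with equality outside $(\partial K)_{+2}$. In particular, $\phi^\pm$ have compact support and $\Delta\phi^\pm=0$ outside $E=(\partial K)_{+3}$. Therefore,
\[
|n_F(K)-\gamma(K)|\le\gamma(E)+\max_\pm\Bigl|\int\phi^\pm\dd(n_F-\gamma)\Bigr|\lesssim\gamma(E)+\int_E|u|\dd\lambda.
\]

\smallskip\noindent{\em Averaging.}
By~\eqref{mult} and Fubini's theorem,
\[
\int_E|u|\dd\lambda\lesssim\int_{E_{+1}}\Bigl(\int_{D_z}|u|\dd\lambda\Bigr)\dd\lambda(z).
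\]
By~\eqref{L1} and~\eqref{mult}, the points with $|z|\ge r_0$ contribute at most a constant times $\int_{E_{+1}}\gamma(D_z)\dd\lambda(z)\lesssim\gamma(E_{+2})$. The other points contribute $O(1)$, and they occur only if $E_{+1}$ meets the disk $\{|z|<r_0\}$. In that case $(\partial K)_{+\tau}$ contains this disk, for some $\tau\ge5$ independent of $K$, and so $\gamma((\partial K)_{+\tau})\gtrsim1$.
\end{proof}

\section{From the power series $F_\xi$ to the linear forms $Y_n$}\label{s:id}

From now on, $\rho$ is admissible.

\subsection{The upper bound}

\begin{lemma}\label{up}
For all $n\ge0$, we have $a(n)R^n\lesssim\mu(R)e^{-|n-\nu|/\sqrt\sigma}$.
\end{lemma}

\begin{proof}
For $|t|\le\beta$, Taylor's formula and~\eqref{slow} give
\[
a(n)R^n\le\mu(Re^t)e^{-nt}=\mu(R)\exp\bigl[(\nu-n)t+O(\sigma t^2)\bigr].
\]
Take $t=\pm\sigma^{-1/2}$.
\end{proof}

For bounded $\xi$, this gives $|F_\xi|\lesssim\sqrt\sigma\,\mu$. Put
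\[
M(R,\vartheta)=\max\Bigl\{\frac{|F_\xi(re(\theta))|}{\mu(r)}\colon R\le r\le Re^\beta,\ |\theta-\vartheta|\le\beta\Bigr\}.
\]
Call a set of pairs $(R,\vartheta)$ {\em $\rho$-dense} if every $z$ far from the origin lies within $O(\rho(z))$ of one of the points $Re(\vartheta)$. By Proposition~\ref{sub}, it remains to prove that
\begin{equation}\label{goal}
M(R,\vartheta)\ge\sigma^{-C}\quad\text{on a $\rho$-dense set of pairs.}
\end{equation}

\subsection{One circle for each coefficient}
Let $R_n=e^{\varphi(n)}$. Then $\nu(R_n)=n$ and $\mu(R_n)=a(n)R_n^n$. For integers $h\le n$, put
\[
w_n(h)=\frac{a(n-h)R_n^{n-h}}{\mu(R_n)}=\exp\Bigl[-\int_0^h\bigl(\varphi(n)-\varphi(n-t)\bigr)\dd t\Bigr],
\]
and put $w_n(h)=0$ for $h>n$. Then
\begin{equation}\label{series}
\frac{F_\xi(R_ne(\theta))}{\mu(R_n)}=\sum_{h\in\bZ}w_n(h)\,\xi(n-h)\,e((n-h)\theta).
\end{equation}
Let $J=\bZ\cap[\nu,\nu+\frac12\beta\sigma]$, so that $|J|\simeq\beta\sigma$. By concavity of $\varphi$, we have $R\le R_n\le Re^{\beta/2}$ for $n\in J$. Multiplying~\eqref{series} by $G(\theta)e(-n\theta)$ and integrating, we arrive at the key estimate.

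\begin{proposition}\label{key}
Let $G\in L^1(\bR/\bZ)$ vanish outside the arc $|\theta-\vartheta|\le\beta$, and put
\[
Y_n=\sum_{h\in\bZ}\widehat G(h)\,w_n(h)\,\xi(n-h).
\]
Then $|Y_n|\le\|G\|_1M(R,\vartheta)$ for all $n\in J$.
\end{proposition}

\subsection{The weights}
By~\eqref{slow}, $\nu-\nu(Re^{-\beta})\simeq\beta\sigma$. In particular,
\begin{equation}\label{sizes}
\sqrt\sigma=o(\beta\sigma),\qquad\beta\sigma\lesssim\nu.
\end{equation}

\begin{lemma}\label{wt}
We have $w_n(0)=1$ and $0\le w_n(h)\le w_{n+1}(h)\le1$. Moreover, uniformly in $n\in J$,
\begin{itemize}
\item[(a)] $w_n(h)\lesssim e^{-c|h|/\sqrt\sigma}$;
\item[(b)] $1-w_n(h)\lesssim h^2/\sigma$;
\item[(c)] $\sum_{k<\nu-\beta\sigma}w_n(n-k)=o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
By concavity, $|\varphi(n)-\varphi(n-t)|$ is non-increasing in $n$. This gives the first assertion. Part (a) is Lemma~\ref{up} at the radius $R_n$.

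Part (b) is trivial for $|h|>\sqrt\sigma$. Otherwise $n-|h|\ge\nu(Re^{-\beta})$, and to the right of this point $\varphi'\le1/\sigma(Re^{-\beta})\lesssim1/\sigma$. So $-\log w_n(h)\lesssim h^2/\sigma$.

Finally, $\varphi'\ge1/\sigma$ on $[0,\nu]$. Hence, for $0\le k\le\nu$,
\[
-\log w_n(n-k)\ge\int_k^\nu\bigl(\varphi(\nu)-\varphi(t)\bigr)\dd t\ge\frac{(\nu-k)^2}{2\sigma}.
\]
The sum in (c) is therefore at most $(1+\beta^{-1})e^{-\sigma\beta^2/2}$, which is $o(1)$ by~\eqref{adm}.
\end{proof}

We use monotonicity through Abel's inequality: if $w_n\ge0$ is non-decreasing on $J$, then
\begin{equation}\label{abel}
\Bigl|\sum_{n\in J}w_nb_n\Bigr|\le\max_Jw_n\cdot\max_I\Bigl|\sum_{n\in I}b_n\Bigr|,
\end{equation}
where $I$ runs over the subintervals of $J$ on which $w_n>0$. Indeed, $w_n=\int_0^\infty\one_{\{w_n>t\}}\dd t$, and each set $\{n\in J\colon w_n>t\}$ is an interval.

\section{Sequences $\xi$ with binary correlations}\label{s:main}

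We now prove Theorem~\ref{main} by checking~\eqref{goal} for all large $R$ and all $\vartheta\in[-\frac12,\frac12]$. Choose an interval $I_0\subset[-\frac12,\frac12]$ of length $\beta/2$ containing $-\vartheta$, and let $-\vartheta'$ be its centre. Apply Proposition~\ref{key} with $G(\theta)=\beta^{-1}g((\theta-\vartheta')/\beta)$. Then $\|G\|_1=\widehat G(0)=1$ and $|\widehat G(h)|=|\widehat g(\beta|h|)|$. Consider
\[
T=\sum_{n\in J}Y_n\bar\xi(n)=\sum_{h\in\bZ}\widehat G(h)\,T_h,\qquad
T_h=\sum_{n\in J}w_n(h)\,\xi(n-h)\bar\xi(n).
\]
Since $\xi$ is bounded, $M(R,\vartheta)\gtrsim|T|/|J|$.

\subsection{Case (A): small correlations}
The diagonal term is $T_0=\sum_J|\xi(n)|^2\ge c_0\beta\sigma$. In the other terms, replace $w_n(h)$ by $0$ whenever $n-h<\nu-\beta\sigma$. By Lemma~\ref{wt}(c), this changes $T$ by $o(|J|)$. The weights remain monotone in $n$, so~\eqref{abel} bounds the modified $|T_h|$ by $S(|h|)$. Since $|\widehat g(x)|\le C_p(1+|x|)^{-p}$, we get
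\[
|T|\ge\bigl(c_0-2C_pc_1-o(1)\bigr)\beta\sigma.
\]
With $c_1=c_0/(4C_p)$, this gives $M(R,\vartheta)\gtrsim1$.

\subsection{Case (B): a spectral measure without gaps}
Write
\[
T_h-|J|\widehat\chi(h)=\sum_{n\in J}w_n(h)\bigl[\xi(n-h)\bar\xi(n)-\widehat\chi(h)\bigr]
-\widehat\chi(h)\sum_{n\in J}\bigl(1-w_n(h)\bigr).
\]
The first sum is always $O(|J|)$. For $|h|\le N$, all the indices in it lie in $[\nu/2,O(\nu)]$, by~\eqref{sizes}. So~\eqref{abel} and~\eqref{corr} (conjugated, if $h<0$) bound it by $O(\nu\,\ep_1(\nu/2;|h|))$. The second term is $O(|J|h^2/\sigma)$ by Lemma~\ref{wt}(b), and $\sum_hh^2|\widehat g(\beta h)|\lesssim\beta^{-3}$. Thus~\eqref{B} yields
\[
\frac T{|J|}=\sum_h\widehat G(h)\widehat\chi(h)+o\Bigl(\frac{\ep_2(\beta)}\beta\Bigr).
\]
The main term equals $\int G(-t)\dd\chi(t)\ge\chi(I_0)/\beta\gtrsim\ep_2(\beta)/\beta$. Using~\eqref{B} once more, we get $M(R,\vartheta)\gtrsim\ep_2(\beta)/\beta\gtrsim1/\sigma$. Theorem~\ref{main} is proved. \qed

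\section{Random sequences $\xi$}\label{s:rand}

In this section, $R=R_m$ with a large integer $m$, so that $\nu=m$. Put $L=\lceil1/\beta\rceil$ and $\vartheta=l/L$ with $0\le l<L$. These pairs $(R,\vartheta)$ are $\rho$-dense, because $\log(R_{m+1}/R_m)\le1/\sigma\le\beta$.

Take $G=L\one_{[\vartheta,\vartheta+1/L]}$. Then $\|G\|_1=\widehat G(0)=1$, and $\widehat G$ vanishes at the non-zero multiples of $L$. Hence
\begin{equation}\label{dec}
Y_n=\xi(n)+Z_n,\quad\text{where $Z_n$ involves only $\xi(k)$ with }k\not\equiv n\ ({\rm mod}\ L).
\end{equation}
This observation replaces the Hal\'asz-type anti-concentration estimate of Nguyen and Vu used in~\cite{BBS}.

\subsection{IID sequences}
We prove Theorem~\ref{ex}(i). By the moment condition and the Borel--Cantelli lemma, almost surely $|\xi(n)|\lesssim(n+1)^B$ for some $B$. Lemma~\ref{up} then gives $|F_\xi|\lesssim(\nu+\sqrt\sigma)^B\sqrt\sigma\,\mu\le\sigma^C\mu$, which is the upper bound required in Proposition~\ref{sub}.

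The support of $\xi(0)$ contains two points. So there are $\ep,\delta>0$ such that $\bP[\,|\xi(0)+Z|\le\ep\,]\le e^{-\delta}$ for all $Z\in\bC$. Condition on all $\xi(k)$ with $L\nmid k$. By~\eqref{dec}, the variables $Y_n$ with $n\in J\cap L\bZ$ become independent translates of the $\xi(n)$. There are at least $\frac14\sigma\beta^2-1$ of them. Having multiplied $\rho$ by a constant $A$, we get
\[
\bP\bigl[M(R,\vartheta)\le\ep\bigr]\lesssim e^{-\delta\sigma\beta^2/4}\le\sigma^{-\delta A^2/4}.
\]
Since $L\le\sigma$ and $\sigma\gtrsim m^c$, the sum of these probabilities over $l$ and $m$ is finite for large $A$. The Borel--Cantelli lemma gives~\eqref{goal}. \qed

\subsection{Random multiplicative sequences}
We prove Theorem~\ref{ex}(ii) by conditioning on all but a few large primes. This is a familiar device for random multiplicative functions; see, for instance,~\cite{KSX}.

Fix $b\in(\frac12,1-c)$ and put $y=\sigma^b$. By the assumption on $\sigma$ and~\eqref{sizes}, we have $m^{1/2+\delta}\le y\le m^{1-\delta}$ for some $\delta>0$. Let $\mathcal N\subset J$ be the set of square-free $n\in(m,m+y]$ having a prime factor $p(n)>3y$. The following count is Chebyshev's argument, in the spirit of~\cite{Erd}.

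\begin{lemma}
$|\mathcal N|\gtrsim y$.
\end{lemma}

\begin{proof}
Let $d=6/\pi^2$. There are $dx+O(\sqrt x)$ square-free integers up to $x$, and we have $\sum_{p\le x}p^{-1}\log p=\log x+O(1)$ and $\sum_{p\le x}\log p=O(x)$; see~\cite{HW}. The first fact shows that the sum of $\log n$ over square-free $n\in(m,m+y]$ is at least $(d-o(1))\,y\log m$.

Sieving by the squares of finitely many primes shows that an interval of length $\ell$ contains at most $(d+\ep)\ell+C_\ep$ square-free integers. So the prime factors $p\le3y$ contribute to our sum at most
\[
\sum_{p\le3y}\Bigl((d+\ep)\frac yp+C_\ep\Bigr)\log p\le(d+\ep)(1-\delta)\,y\log m+O_\ep(y).
\]
For small $\ep$, what remains is $\gtrsim y\log m$. It comes from the elements of $\mathcal N$, each of which contributes at most $\log(2m)$.
\end{proof}

Some residue class modulo $L$ contains a subset $\mathcal N'\subset\mathcal N$ with $|\mathcal N'|\gtrsim y/L\simeq\sigma^{b-c}$. Let $Y_n'$ be the part of $Y_n$ with $|h|\le y$. By Lemma~\ref{wt}(a), $Y_n-Y_n'=o(1)$.

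For $n\in\mathcal N'$, the sum $Y'_n$ involves only indices in $(m-y,m+2y]$, and $n$ is the only multiple of $p(n)$ in this interval. Condition on all $X_p$ other than the $X_{p(n)}$, $n\in\mathcal N'$. By~\eqref{dec}, $Y'_n=u_nX_{p(n)}+Z'_n$, where $u_n$ and $Z_n'$ are now constants and $|u_n|=1$. The events $|Y'_n|<1$ are then independent, and by symmetry each has probability at most $\frac12$. Thus $\bP[M(R,\vartheta)<\frac12]\le2^{-|\mathcal N'|}$. These probabilities are summable over $l$ and $m$, and~\eqref{goal} follows. \qed

\section{Deterministic sequences $\xi$}\label{s:det}

\subsection{The sequence $e(\alpha n^2)$}
As in~\cite{BBS}, we check condition (A). Summing a geometric series, we get $S(h)\lesssim\|2\alpha h\|^{-1}$. The points $2\alpha h$, $0\le h\le H$, are separated modulo $1$ by $\gtrsim1/(Hf(2H))$. Hence $\sum_{1\le h\le H}S(h)\lesssim Hf(2H)\log(2H)$. Applying this with $H=2^j/\beta$, $j\ge0$, we obtain, for large $p$,
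\[
\sum_{h\ge1}(1+\beta h)^{-p}S(h)\lesssim\beta^{-1}f(1/\beta)\log(1/\beta).
\]
In both cases of Theorem~\ref{ex}(iii), this is at most $c_1\beta\sigma$ once $\rho$ has been multiplied by a large constant. \qed

\subsection{The Golay--Rudin--Shapiro sequence}
We prove a local form of the correlation bound of Mauduit and S\'ark\"ozy~\cite{MS}. Put
\[
P_k(z)=\sum_{0\le r<2^k}\xi(r)z^r,\qquad Q_k(z)=\sum_{0\le r<2^k}\xi(2^k+r)z^r.
\]
Then $P_{k+1}=P_k+z^{2^k}Q_k$ and $Q_{k+1}=P_k-z^{2^k}Q_k$. This gives the classical identity $|P_k|^2+|Q_k|^2=2^{k+1}$ on the unit circle.

On a dyadic interval of length $2^{k+1}$, the sequence $\xi$ consists of the coefficients of $\pm P_k$ followed by those of $\pm Q_k$. Fix $h\ge1$ and sum $\xi(s)\xi(s+h)$ over $s$ in this interval. By the identity, the terms with $s$ and $s+h$ in the same half add up to zero, and at most $2h$ terms remain.

An interval of length at most $2\beta\sigma$ splits into $O(\log\sigma)$ dyadic intervals, so $S(h)\lesssim h\log\sigma$. For $c<\frac13$, we get
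\[
\sum_{h\ge1}(1+\beta h)^{-3}S(h)\lesssim\beta^{-2}\log\sigma=o(\beta\sigma).
\]
Thus (A) holds, and Theorem~\ref{ex}(iv) follows. \qed

\subsection{The square-free integers}
By Bertrand's postulate, there is a prime $p$ with $q=p^2\simeq1/\beta$. The pairs $(R,\vartheta)$ with $\vartheta=j/q$, $p\nmid j$, are $\rho$-dense. Put $\eta(k)=\xi(k)e(k\vartheta)$, and let $\mathsf m$ denote the M\"obius function. Then
\[
\sum_{1\le k\le x}\eta(k)=\sum_{d\ge1}\mathsf m(d)\sum_{1\le l\le x/d^2}e(d^2l\vartheta).
\]
Up to an error $O(\min\{q,x/d^2\})$, the inner sum equals $x/d^2$ if $p\mid d$, and $0$ otherwise. Therefore,
\[
\sum_{1\le k\le x}\eta(k)=Bx+O(\sqrt{qx}\,),\qquad B=\sum_{p\mid d}\frac{\mathsf m(d)}{d^2}=-\frac6{\pi^2(q-1)}.
\]
Now sum~\eqref{series} over $n\in J$, with $\theta=\vartheta$. By~\eqref{abel}, Lemma~\ref{wt}(a) and~\eqref{sizes},
\[
\Bigl|\sum_{n\in J}\frac{F_\xi(R_ne(\vartheta))}{\mu(R_n)}-B\sum_{n\in J}\sum_hw_n(h)\Bigr|
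\lesssim\sum_he^{-c|h|/\sqrt\sigma}\sqrt{q(\nu+|h|)}\lesssim\sqrt{\sigma\nu/\beta}.
\]
By Lemma~\ref{wt}(b), the term containing $B$ has modulus $\gtrsim\beta|J|\sqrt\sigma\simeq\beta^2\sigma^{3/2}$. It dominates the error as soon as $\nu=o(\beta^5\sigma^2)$, which holds under the assumptions of Theorem~\ref{ex}(v). Hence $M(R,\vartheta)\gtrsim\beta\sqrt\sigma\ge1$. \qed

\subsection{The Thue--Morse sequence}
Choose $L=2^k$ with $1/\beta\le L<2/\beta$. The pairs $(R,\vartheta)$ with $L\vartheta$ an odd integer are $\rho$-dense. We have $\xi(Lm+r)=\xi(m)\xi(r)$ for $0\le r<L$, and
\[
P(\theta):=\sum_{0\le r<L}\xi(r)e(r\theta)=\prod_{0\le j<k}\bigl(1-e(2^j\theta)\bigr).
\]
On the arc $|\theta-\vartheta|\le3/(4L)$, each $\|2^j\theta\|$ with $j<k$ is at least $1/(4L)$. So $|P|\ge L^{-k}=2^{-k^2}$ there.

Fix $g_0\in C_0^\infty(-\frac34,\frac34)$ whose integer translates add up to $1$. Put $G_0(\theta)=Lg_0(L(\theta-\vartheta))$ and $G=G_0/P$. Then $\widehat G_0(0)=1$, and $\widehat G_0$ vanishes at the other multiples of $L$. Take a multiple $n=Lm_0$ of $L$ in $J$. Since $GP=G_0$,
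\[
\sum_h\widehat G(h)\xi(n-h)=\sum_{m\ge0}\xi(m)\,\widehat G_0(L(m_0-m))=\xi(m_0)=\pm1.
\]
For $j\le4$, the $j$-th derivatives of $G_0$ and $P$ are $O(L^{j+1})$. Hence $\|G\|_{C^4}\le e^{Ck^2}\le\sqrt\sigma$, provided that the constant $c$ in Theorem~\ref{ex}(vi) is small. By Lemma~\ref{wt}(b),
\[
|Y_n-\xi(m_0)|\lesssim\sigma^{-1}\sum_hh^2|\widehat G(h)|\lesssim\sigma^{-1/2}.
\]
Proposition~\ref{key} now gives $M(R,\vartheta)\gtrsim\sigma^{-1/2}$. This completes the proof of Theorem~\ref{ex}. \qed

\begin{thebibliography}{99}

\bibitem{Pits} J.~Benatar, A.~Borichev, M.~Sodin, The ``pits effect'' for entire functions of exponential type and the Wiener spectrum, {\tt arXiv:1908.09161}.

\bibitem{BBS} J.~Benatar, A.~Borichev, M.~Sodin, Zero distribution of power series and binary correlation of coefficients, Amer.\ J.\ Math.\ {\bf 146} (2024); {\tt arXiv:2104.04812}.

\bibitem{BNS} A.~Borichev, A.~Nishry, M.~Sodin, Entire functions of exponential type represented by pseudo-random and random Taylor series, J.\ Anal.\ Math.\ {\bf 133} (2017), 361--396.

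\bibitem{Erd} P.~Erd\H os, A theorem of Sylvester and Schur, J.\ London Math.\ Soc.\ {\bf 9} (1934), 282--288.

\bibitem{HW} G.~H.~Hardy, E.~M.~Wright, An introduction to the theory of numbers, 6th ed., Oxford University Press, 2008.

\bibitem{Hay} W.~K.~Hayman, The local growth of power series: a survey of the Wiman--Valiron method, Canad.\ Math.\ Bull.\ {\bf 17} (1974), 317--358.

\bibitem{KSX} O.~Klurman, I.~D.~Shkredov, M.~W.~Xu, On the random Chowla conjecture, {\tt arXiv:2202.08767}.

\bibitem{LO} J.~E.~Littlewood, A.~C.~Offord, On the distribution of zeros and $a$-values of a random integral function.~II, Ann.\ of Math.\ (2) {\bf 49} (1948), 885--952.

\bibitem{MS} C.~Mauduit, A.~S\'ark\"ozy, On finite pseudorandom binary sequences.~II, J.\ Number Theory {\bf 73} (1998), 256--276.

\bibitem{Sj} J.~Sj\"ostrand, Counting zeros of holomorphic functions of exponential growth, {\tt arXiv:0910.0346}.

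\bibitem{ST} M.~Sodin, B.~Tsirelson, Uniformly spread measures and vector fields, J.\ Math.\ Sci.\ (N.Y.) {\bf 165} (2010), 491--497.

\end{thebibliography}
\end{document}
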